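\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\MA}{MA_{\omega}}
\newcommand{\PSH}{PSH(X,\omega)}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mk}{\mathcal{M}_{klt}^{+}}
\newcommand{\MKE}{\mathcal{M}_{KE}}
\newcommand{\Hp}{\mathcal{H}_{\psi}}
\newcommand{\lct}{\mathrm{lct}}

\title{The $\alpha$-invariant criterion with prescribed singularities\\ via envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Trusiani's theorem relating the $\alpha$-invariant function of a Fano manifold to the existence of K\"ahler-Einstein metrics, with and without prescribed singularities.\newline
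The threshold $\frac{n}{n+1}$ comes from one cancellation in the Monge-Amp\`ere energy of the envelope of $\psi+\frac{n+1}{n}(u-\psi)$. The proof solves no auxiliary Monge-Amp\`ere equation, and it uses neither entropy, nor the metric geometry of finite energy spaces, nor the Demailly-Koll\'ar theorem.
\end{abstract}
{\small\textbf{Keywords:} K\"ahler-Einstein metrics, prescribed singularities, alpha-invariants, plurisubharmonic envelopes, Moser-Trudinger inequalities.}

\section{Introduction}
By a theorem of Tian (\cite{Tian87}), an $n$-dimensional Fano manifold $X$ whose $\alpha$-invariant exceeds $\frac{n}{n+1}$ carries a K\"ahler-Einstein (KE) metric. Trusiani (\cite{Tru}) extended this criterion to metrics with prescribed singularities, and showed that the invariants of a singular prescription can in turn detect genuine KE metrics. The purpose of this article is to give a simpler proof of his result.

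Fix a K\"ahler form $\omega\in c_{1}(X)$, and let $\mu$ be the smooth probability measure with $Ric(\mu)=\omega$. For $u,v\in\PSH$ we write $u\preccurlyeq v$ if $u\leq v+C$ for some constant $C$. We put $\omega_{u}:=\omega+dd^{c}u$, $\MA(u):=\omega_{u}^{n}$ and $V_{u}:=\int_{X}\MA(u)$, all products being non-pluripolar (\cite{BEGZ10}). We call $u$ \emph{normalized} if $\sup_{X}u=0$.

The set $\M$ of \emph{model type envelopes} consists of the $\psi\in\PSH$ that are equal to
$$
P_{\omega}[\psi]:=\big(\sup\{u\in\PSH\,:\,u\preccurlyeq\psi,\ u\leq0\}\big)^{*},
$$
and $\Mk\subset\M$ is defined by the conditions $V_{\psi}>0$ and $e^{-\psi}\in L^{1}(\mu)$. For $\psi\in\Mk$, a \emph{$[\psi]$-KE metric} is a current $\omega_{u}$ such that
\begin{equation}\label{eqn:KE}
\MA(u)=e^{-u+C}\mu,\qquad u\in\mathcal{E}^{1}(X,\omega,\psi),
\end{equation}
for some $C\in\mathbb{R}$. The finite energy class $\mathcal{E}^{1}(X,\omega,\psi)$ is recalled in \S\ref{sec:Prelim}. We denote by $\MKE\subset\Mk$ the set of $\psi$ for which (\ref{eqn:KE}) is solvable. Genuine KE metrics correspond to $\psi=0$.

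The two invariants introduced in \cite{Tru}, the first for $\psi\in\Mk$ and the second for any $\psi$, are
\begin{align*}
\alpha_{\omega}(\psi)&:=\sup\Big\{a\geq0\,:\,\sup_{u}\int_{X}e^{a(\psi-u)}e^{-\psi}d\mu<+\infty\Big\},\\
\tilde{\alpha}_{\omega}(\psi)&:=\sup\Big\{a\geq0\,:\,\sup_{u}\int_{X}e^{-au}d\mu<+\infty\Big\},
\end{align*}
where $u$ runs over the normalized $\omega$-psh functions with $u\preccurlyeq\psi$. At $\psi=0$ both are Tian's invariant. Let also $\lct(\psi):=\sup\{c\,:\,e^{-c\psi}\in L^{1}(\mu)\}$, and for $0<\alpha<1$ set
$$
\alpha_{\psi}:=\alpha\,\frac{\lct(\psi)-1}{\lct(\psi)-\alpha}\qquad(\alpha_{\psi}:=\alpha\ \text{ if }\lct(\psi)=+\infty).
$$
Here is the main theorem of \cite{Tru}, that is, the first theorem of its Introduction. We state it in the explicit six-part form of \cite[\S5]{Tru}.

\begin{theorem}[Trusiani]\label{thmA}
Let $(X,\omega)$ be a Fano manifold. Then
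\begin{equation}\label{eqn:Main}
\Big\{\psi\in\Mk\,:\,\alpha_{\omega}(\psi)>\frac{n}{n+1}\Big\}\subset\MKE.
\end{equation}
Moreover:
\begin{itemize}
\item[i)] if $\alpha_{\omega}(0)>\frac{n}{n+1}$, then $\MKE$ contains every $\psi\in\Mk$ with
$$
\lct(\psi)>1+\frac{1-\alpha_{\omega}(0)}{\frac{n+1}{n}\alpha_{\omega}(0)-1},
$$
and if $\alpha_{\omega}(0)\geq1$ then $\MKE=\Mk$;
\item[ii)] if $\tilde{\alpha}_{\omega}\big(P_{\omega}[(1-t)\psi]\big)>\frac{n}{(n+1)t}$ for some $\psi\in\M$ and $t\in(0,1]$, then $0\in\MKE$.
\end{itemize}
Finally, $0\in\MKE$ if there are $0<\alpha<\alpha_{\omega}(0)$ and $\psi\in\Mk$ satisfying one of the following conditions, where $r:=V_{\psi}/V_{0}$:
\begin{itemize}
\item[iii)] $r>1-\alpha^{2}$ and $\tilde{\alpha}_{\omega}(\psi)>1+\alpha$;
\item[iv)] $r>1-\alpha_{\psi}^{2}$ and $\alpha_{\omega}(\psi)>\frac{n}{n+1}(1+\alpha_{\psi})$;
\item[v)] $r>(1-\alpha/2)^{2}$ and $\tilde{\alpha}_{\omega}(\psi)>\dfrac{\alpha}{1-(1-\alpha/2)^{2}/r}$;
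\item[vi)] $r>(1-\alpha_{\psi}/2)^{2}$ and $\alpha_{\omega}(\psi)>\dfrac{n}{n+1}\cdot\dfrac{\alpha_{\psi}}{1-(1-\alpha_{\psi}/2)^{2}/r}$.
\end{itemize}
\end{theorem}

In the last part only $\alpha<1$ matters, since otherwise (\ref{eqn:Main}) already gives $0\in\MKE$.

The proof rests on one observation (Lemma \ref{lem:Key}). If $u-\psi$ is bounded, then
\begin{equation}\label{eqn:KeyIntro}
\sup_{X}P_{\omega}\Big(\psi+\frac{n+1}{n}(u-\psi)\Big)\geq\frac{n+1}{n}\,\frac{E_{\psi}(u)}{V_{\psi}},
\end{equation}
where $P_{\omega}(\cdot)$ is the $\omega$-psh envelope and $E_{\psi}$ is the relative Monge-Amp\`ere energy. Inserting this envelope in the definition of $\alpha_{\omega}(\psi)$ immediately gives a Moser-Trudinger inequality for every exponent below $\frac{n+1}{n}\alpha_{\omega}(\psi)$. When the exponent exceeds $1$, this inequality provides both the coercivity and the compactness needed to minimize the Ding functional.

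The four conditions $(iii)$--$(vi)$ are treated together, as special cases of the next statement.

\begin{theorem}\label{thmB}
Let $\psi\in\Mk$ and $0<\alpha<\min\{1,\alpha_{\omega}(0)\}$. Let $(A,B)$ be one of the two pairs
$$
\big(\alpha,\ \tilde{\alpha}_{\omega}(\psi)\big),\qquad\Big(\alpha_{\psi},\ \frac{n+1}{n}\alpha_{\omega}(\psi)\Big).
$$
If $(1-A)V_{0}<(1-A/B)V_{\psi}$, then $0\in\MKE$.
\end{theorem}

\subsection{About the tools.}
As in \cite{Tru}, $\psi$ need not have small unbounded locus or be algebraically approximable. We take for granted only the general facts listed in \S\ref{sec:Prelim}, on which the original proof also relies. No result of \cite{Tru} and no existence theorem for Monge-Amp\`ere equations is quoted, and the variational argument is given in full. The other theorems of \cite{Tru}, on the characterization, uniqueness and continuity of $[\psi]$-KE metrics, are neither used nor reproved.

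\subsection{Related Works}
The proof in \cite{Tru} follows the thermodynamical approach of \cite{Berm13}, \cite{BBEGZ19}. It bounds the entropy of a measure from below by its energy, solves the Monge-Amp\`ere equation with prescribed singularities for that measure, and returns to potentials by Legendre duality. Inequality (\ref{eqn:KeyIntro}) replaces this whole passage. In the minimization, Vitali's theorem replaces the Demailly-Koll\'ar theorem and the comparison of multiplier ideals. For $(iii)$--$(vi)$, one interpolation replaces four arguments, two of which are iterations.

Later existence criteria use $\delta$-invariants: see \cite{Zha21}, \cite{DZ26}, and \cite{Tru23} for prescribed singularities. They are finer than criteria of Tian's type, but they need additional machinery, such as valuations, quantization or geodesic rays.

The idea of proving a Moser-Trudinger inequality by estimating the supremum of an envelope is due to Di Nezza, Guedj and Lu (\cite{DGL21}), and it was adapted to prescribed singularities in \cite{DTT23}. These works use a nonlinear function of the potential and a mass estimate. What we add is the linear obstacle in (\ref{eqn:KeyIntro}) and the energy cancellation, which give exactly Tian's constant. We have not found this inequality in the literature.

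The remaining steps shorten known arguments. The variational scheme is that of \cite{BBGZ13}, \cite{BBEGZ19}, \cite{DDNL18}. Lemma \ref{lem:Pert} is a one-sided form of the differentiability theorem of \cite{BB10}, proved in the spirit of \cite{LN15}. Lemma \ref{lem:Comp} is a special case of the contraction property of \cite{Tru19}, for which we give a direct proof. The deductions of $(i)$ and $(ii)$, and the idea of combining the contraction property with H\"older's inequality, come from \cite{Tru}.

\subsection{Structure of the paper}
Section \S\ref{sec:Prelim} lists the background. Section \S\ref{sec:Env} contains three estimates for envelopes. In Section \S\ref{sec:KE} we solve (\ref{eqn:KE}) assuming a Moser-Trudinger inequality, and in Section \S\ref{sec:Proofs} we deduce Theorems \ref{thmA} and \ref{thmB}.

\section{Preliminaries}\label{sec:Prelim}
The letter $C$ denotes constants that may change from line to line and do not depend on the varying potential.

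We use freely the basic properties of $\omega$-psh functions (\cite{GZ17}). They are quasi-continuous, and an inequality between two of them that holds almost everywhere holds everywhere. The normalized ones form a compact subset of $L^{1}$. If $u_{j}\to u$ in $L^{1}$, then $\limsup_{j}u_{j}\leq u$ at every point. In \S\ref{sec:Proofs} we also use the openness theorem (\cite{Bern15}, \cite{GZ15}): if $e^{-\psi}\in L^{1}(\mu)$ then $\lct(\psi)>1$.

Until the end of \S\ref{sec:KE} we fix $\psi\in\Mk$, and we set
$$
V:=V_{\psi},\qquad\nu:=e^{-\psi}\mu,\qquad\Hp:=\{u\in\PSH\,:\,u-\psi\text{ is bounded}\}.
$$
The measure $\nu$ is finite. The equality $\psi=P_{\omega}[\psi]$ gives $\sup_{X}\psi=0$ and
\begin{equation}\label{eqn:Model}
u\leq\psi+\sup_{X}u\qquad\text{for every }u\preccurlyeq\psi.
\end{equation}
The relative energy of $u\in\Hp$ is
$$
E_{\psi}(u):=\frac{1}{n+1}\sum_{j=0}^{n}\int_{X}(u-\psi)\,\omega_{u}^{j}\wedge\omega_{\psi}^{n-j}.
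$$
A function $u\preccurlyeq\psi$ belongs to $\mathcal{E}^{1}(X,\omega,\psi)$ if $V_{u}=V$ and $E_{\psi}\big(\max(u,\psi-k)\big)$ is bounded from below as $k\to+\infty$.

By an \emph{obstacle} we mean a function $h=\psi+f$ with $f$ bounded and quasi-continuous. Its envelope
$$
P_{\omega}(h):=\big(\sup\{w\in\PSH\,:\,w\leq h\}\big)^{*}
$$
lies in $\Hp$. The inequality $P_{\omega}(h)\leq h$ holds outside a pluripolar set, and everywhere if $h$ is upper semicontinuous.

We need four standard facts. Proofs in the present generality are collected in \cite{DDNL23}.
\begin{itemize}
\item[(P1)] Non-pluripolar products are multilinear and do not charge pluripolar sets, and $\MA(\max(u,v))=\MA(u)$ on $\{u>v\}$ (\cite{BEGZ10}). The total mass of $\omega_{u_{1}}\wedge\dots\wedge\omega_{u_{n}}$ is nondecreasing in each $u_{i}$ with respect to $\preccurlyeq$ (\cite{WN19}, \cite[Theorem 1.1]{DDNL18}).
\item[(P2)] The energy is concave: $E_{\psi}(u)\leq E_{\psi}(v)+\int_{X}(u-v)\MA(v)$ for $u,v\in\Hp$ (\cite[Theorem 5.3]{DDNL23}).
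\item[(P3)] For any obstacle $h$, the measure $\MA(P_{\omega}(h))$ is carried by the contact set $\{P_{\omega}(h)=h\}$ (\cite[Theorem 2.7]{DDNL23}).
\item[(P4)] If $\theta$ is a K\"ahler form and $u\leq v$ are $\theta$-psh, then $(\theta+dd^{c}u)^{n}\leq(\theta+dd^{c}v)^{n}$ on $\{u=v\}$ (\cite[Lemma 4.5]{DDNL21b}).
\end{itemize}
By (P1), $V\leq V_{0}$ and each measure in the definition of $E_{\psi}$ has mass $V$. Hence $E_{\psi}(u+c)=E_{\psi}(u)+cV$ for $c\in\mathbb{R}$, and (\ref{eqn:Model}) gives
\begin{equation}\label{eqn:Sup}
E_{\psi}(u)\leq V\sup_{X}u.
\end{equation}

\section{Three envelopes.}\label{sec:Env}
Each lemma of this section follows by applying (P2) at an envelope and evaluating the integral on the contact set.

\subsection{The Moser-Trudinger inequality.}
\begin{lem}\label{lem:Key}
Let $u\in\Hp$ and $v:=P_{\omega}\big(\psi+\frac{n+1}{n}(u-\psi)\big)$. Then $E_{\psi}(u)\leq\frac{n}{n+1}V\sup_{X}v$.
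\end{lem}
\begin{proof}
On the contact set $u-v=-\frac{1}{n+1}(v-\psi)$. Therefore the integral in (P2) cancels the term $j=n$ of $E_{\psi}(v)$:
$$
E_{\psi}(u)\leq E_{\psi}(v)-\frac{1}{n+1}\int_{X}(v-\psi)\,\omega_{v}^{n}=\frac{1}{n+1}\sum_{j=0}^{n-1}\int_{X}(v-\psi)\,\omega_{v}^{j}\wedge\omega_{\psi}^{n-j}.
$$
By (\ref{eqn:Model}), each of the $n$ remaining integrals is at most $V\sup_{X}v$.
\end{proof}

\begin{cor}\label{cor:MT}
For any $0<\beta<\frac{n+1}{n}\alpha_{\omega}(\psi)$ there exists $C$ such that
\begin{equation}\label{eqn:MT}
\log\int_{X}e^{\beta(\psi-u)}d\nu\leq-\frac{\beta}{V}E_{\psi}(u)+C\qquad\text{for all }u\in\Hp.
\end{equation}
\end{cor}
\begin{proof}
Put $a:=\frac{n}{n+1}\beta<\alpha_{\omega}(\psi)$ and take $v$ as in Lemma \ref{lem:Key}. Then $\beta(\psi-u)\leq a(\psi-v)$ almost everywhere, so
\[
\int_{X}e^{\beta(\psi-u)}d\nu\leq\int_{X}e^{a(\psi-v)}d\nu\leq Ce^{-a\sup_{X}v}\leq Ce^{-\beta E_{\psi}(u)/V}.\qedhere
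\]
\end{proof}

\subsection{Perturbing a potential.}
\begin{lem}\label{lem:Pert}
Let $\chi\leq0$ be a smooth function with $dd^{c}\chi\leq\omega$. There exists $C$ such that, for all $u\in\Hp$ and $t\in(0,1]$,
$$
E_{\psi}\big(P_{\omega}(u+t\chi)\big)\geq E_{\psi}(u)+t\int_{X}\chi\,\MA(u)-Ct^{2}.
$$
\end{lem}
\begin{proof}
Let $v:=P_{\omega}(u+t\chi)$. The functions $v-t\chi\leq u$ are $(1+t)\omega$-psh and agree on the contact set. On this set, which carries $\MA(v)$, (P4) gives
$$
\MA(v)\leq\big(\omega_{v}+t(\omega-dd^{c}\chi)\big)^{n}\leq(\omega_{u}+t\omega)^{n}.
$$
By (P1), the last measure is the sum of $\MA(u)$ and a positive measure of mass at most $2^{n}V_{0}t$. Thus (P2) yields
\[
E_{\psi}(u)-E_{\psi}(v)\leq t\int_{X}(-\chi)\MA(v)\leq t\int_{X}(-\chi)\MA(u)+2^{n}V_{0}\|\chi\|_{\infty}t^{2}.\qedhere
\]
\end{proof}

\subsection{Changing the singularity type.}
The next lemma is needed only for Theorem \ref{thmB}.
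\begin{lem}\label{lem:Comp}
For any bounded $\omega$-psh function $\varphi\leq0$ there exists $u\in\Hp$ such that $u\leq\varphi$ and $E_{\psi}(u)\geq E_{0}(\varphi)$.
\end{lem}
\begin{proof}
For $t\in[0,1]$ let $u_{t}:=P_{\omega}\big(\min(\psi+1,t\varphi)\big)\in\Hp$. Since $u_{t}\leq t\varphi\leq0$, (\ref{eqn:Model}) gives $u_{t}\leq\psi$, and in particular $u_{0}=\psi$. So $u_{t}<\psi+1$ outside a pluripolar set, and $\MA(u_{t})$ is carried by $\{u_{t}=t\varphi\}$. By (P4), $\MA(u_{t})\leq\MA(t\varphi)$. For $s<t$ we deduce from (P2) and $u_{s}\leq s\varphi$ that
$$
E_{\psi}(u_{s})-E_{\psi}(u_{t})\leq\int_{X}(s\varphi-t\varphi)\MA(u_{t})\leq(t-s)\int_{X}(-\varphi)\MA(t\varphi).
$$
Summing over finer and finer partitions of $[0,1]$, we get
$$
-E_{\psi}(u_{1})\leq\int_{0}^{1}\!\int_{X}(-\varphi)\big(t\omega_{\varphi}+(1-t)\omega\big)^{n}\,dt=-E_{0}(\varphi),
$$
because $\int_{0}^{1}\binom{n}{j}t^{j}(1-t)^{n-j}dt=\frac{1}{n+1}$. Take $u:=u_{1}$.
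\end{proof}

\section{Existence of $[\psi]$-KE metrics.}\label{sec:KE}
\subsection{Minimizing the Ding functional.}
\begin{thm}\label{thm:Ex}
Let $\psi\in\Mk$ with $\alpha_{\omega}(\psi)>0$. If (\ref{eqn:MT}) holds for some $\beta>1$, then $\psi\in\MKE$.
\end{thm}
\begin{proof}
Consider on $\Hp$ the translation invariant functional
$$
D(u):=-\log\int_{X}e^{-u}d\mu-\frac{E_{\psi}(u)}{V},\qquad m:=\inf_{\Hp}D.
$$
\textbf{Step 1: coercivity.}\newline
Fix $0<a<\min\{1,\alpha_{\omega}(\psi)\}$ and let $u\in\Hp$ be normalized, so that $E_{\psi}(u)\leq0$. The convex function $x\mapsto\log\int_{X}e^{x(\psi-u)}d\nu$ is at most $C$ at $x=a$, and it is bounded by (\ref{eqn:MT}) at $x=\beta$. At $x=1$ we obtain
$$
\log\int_{X}e^{-u}d\mu\leq-\kappa\frac{E_{\psi}(u)}{V}+C,\qquad\kappa:=\frac{\beta(1-a)}{\beta-a}<1.
$$
Hence $D(u)\geq(1-\kappa)|E_{\psi}(u)|/V-C$, and $m$ is finite.

\medskip\noindent\textbf{Step 2: the limit of a minimizing sequence.}\newline
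Take normalized $u_{j}\in\Hp$ with $D(u_{j})\to m$. We may assume that they converge in $L^{1}$ and almost everywhere to a normalized $\omega$-psh function $u\leq\psi$. Their energies are bounded by Step 1, so $e^{\psi-u_{j}}$ is bounded in $L^{\beta}(\nu)$ by (\ref{eqn:MT}). Thus $e^{\psi-u}\in L^{\beta}(\nu)$ and, since $\beta>1$, Vitali's theorem gives
$$
\int_{X}e^{-u_{j}}d\mu\longrightarrow Z:=\int_{X}e^{-u}d\mu\in(0,+\infty).
$$
It follows that $E_{\psi}(u_{j})\to\ell$, where $m=-\log Z-\ell/V$.

Set $u^{k}:=\max(u,\psi-k)$ for $k\geq1$. We have $u_{j}-u^{k}\leq k$ and $\limsup_{j}u_{j}\leq u^{k}$, so (P2) and Fatou's lemma give
\begin{equation}\label{eqn:Ell}
\ell\leq E_{\psi}(u^{k})+\limsup_{j\to+\infty}\int_{X}(u_{j}-u^{k})\MA(u^{k})\leq E_{\psi}(u^{k}).
\end{equation}
All the terms of $E_{\psi}(u^{k})$ are nonpositive, and $u^{k}-\psi=-k$ on $S_{k}:=\{u\leq\psi-k\}$. Hence (\ref{eqn:Ell}) implies $\MA(u^{k})(S_{k})\leq(n+1)|\ell|/k$. Also $\MA(u)(S_{k})\to0$, as the sets $S_{k}$ decrease to a pluripolar set. Outside $S_{k}$ the two measures coincide by (P1). Therefore $\MA(u^{k})\to\MA(u)$ in total variation. In particular $V_{u}=V$, and $u\in\mathcal{E}^{1}(X,\omega,\psi)$ by (\ref{eqn:Ell}).

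\medskip\noindent\textbf{Step 3: the equation.}\newline
Let $\chi$ and $t$ be as in Lemma \ref{lem:Pert}. That lemma, (\ref{eqn:Ell}) and the inequality $P_{\omega}(u^{k}+t\chi)\leq u^{k}+t\chi$ give
$$
m\leq D\big(P_{\omega}(u^{k}+t\chi)\big)\leq-\log\int_{X}e^{-u^{k}-t\chi}d\mu-\frac{\ell}{V}-\frac{t}{V}\int_{X}\chi\,\MA(u^{k})+Ct^{2},
$$
with $C$ independent of $k$ and $t$. Letting $k\to+\infty$ and substituting the value of $m$, we find
$$
\frac{t}{V}\int_{X}\chi\,\MA(u)\leq-\log\Big(\frac{1}{Z}\int_{X}e^{-t\chi}e^{-u}d\mu\Big)+Ct^{2}.
$$
Dividing by $t$ and letting $t\to0^{+}$,
$$
\frac{1}{V}\int_{X}\chi\,\MA(u)\leq\frac{1}{Z}\int_{X}\chi\,e^{-u}d\mu.
$$
Both sides are integrals against probability measures, so the inequality is preserved when we add a constant to $\chi$ or multiply it by a positive number. It thus holds for every smooth $\chi$. Applying it to $\pm\chi$ gives $\MA(u)=\frac{V}{Z}e^{-u}\mu$.
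\end{proof}

\subsection{The singularities of the solution.}
This subsection is not needed for Theorem \ref{thmA}. The solution just found is known to have exactly the singularity type of $\psi$, by the relative Ko\l odziej estimate of \cite{DDNL21a}. We check that this also follows from (P1)--(P4), by a variant of the envelope method of \cite{GL21}.

\begin{prop}
The solution $u$ constructed in Theorem \ref{thm:Ex} belongs to $\Hp$.
\end{prop}
\begin{proof}
We keep the previous notation. Fix $k$ and put $f:=\psi-u^{k}\in[0,k]$. For $b\geq1$ let
$$
v_{b}:=P_{\omega}(\psi-bf),\qquad s_{b}:=-\frac{1}{b}\sup_{X}v_{b}\in[0,k].
$$
The constants below depend neither on $k$ nor on $b$. Since $bf\leq\psi-v_{b}$ almost everywhere and $a<\alpha_{\omega}(\psi)$,
\begin{equation}\label{eqn:Tail}
\int_{X}e^{ab(f-s_{b})}d\nu\leq C.
\end{equation}
We have $\frac{1}{b}v_{b}+(1-\frac{1}{b})\psi\leq u^{k}$. On the contact set of $v_{b}$ equality holds, and $f\geq s_{b}$ there. So (P1), (P3) and (P4) give
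$$
b^{-n}V\leq\MA(u^{k})\big(\{f\geq s_{b}\}\big)=\MA(u)\big(\{f\geq s_{b}\}\big)\leq C\,\nu\big(\{f\geq s_{b}\}\big)^{1-1/\beta}.
$$
The equality holds because the two measures have the same mass and agree on $\{f<k\}$. The last step is H\"older's inequality, using $e^{\psi-u}\in L^{\beta}(\nu)$.

Apply this with $2b$ in place of $b$. As $\nu(\{f\geq s_{2b}\})\leq Ce^{-ab(s_{2b}-s_{b})}$ by (\ref{eqn:Tail}), we get
$$
s_{2b}-s_{b}\leq C\,\frac{1+\log b}{b}.
$$
Since $s_{1}=0$, summing over $b=2^{i}$ shows that $s_{2^{i}}\leq S$ for a constant $S$ independent of $i$ and $k$. Letting $b=2^{i}\to+\infty$ in (\ref{eqn:Tail}) gives $f\leq S$ almost everywhere. Thus $u^{k}\geq\psi-S$ for all $k$, and $\psi-S\leq u\leq\psi$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}.}\label{sec:Proofs}
Let $\psi\in\Mk$ and let $\varphi\in\PSH$ be normalized. By H\"older's inequality the function
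$$
G_{\varphi}(x,y):=\log\int_{X}e^{-x\varphi-y\psi}d\mu\in(-\infty,+\infty]
$$
is convex on $\mathbb{R}^{2}$. If $0<\alpha<\min\{1,\alpha_{\omega}(0)\}$ and $1<c<\lct(\psi)$, then uniformly in $\varphi$
\begin{equation}\label{eqn:Vertices}
G_{\varphi}(\alpha,0)\leq C,\qquad G_{\varphi}(0,c)\leq C.
\end{equation}
These two points lie strictly on opposite sides of the line $x+y=1$. The segment joining them crosses it at
\begin{equation}\label{eqn:Cross}
(\hat{\alpha},1-\hat{\alpha}),\qquad\hat{\alpha}:=\alpha\,\frac{c-1}{c-\alpha}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmB}]
As $V_{\psi}\leq V_{0}$ and $0<A<1$, the hypothesis forces $B>1$. Take $b\in(1,B)$ and $c\in(1,\lct(\psi))$, and set
$$
a:=\alpha,\ \ Q:=(b,0)\ \text{ for the first pair},\qquad a:=\hat{\alpha},\ \ Q:=(b,1-b)\ \text{ for the second}.
$$
For $b$ close to $B$ and $c$ close to $\lct(\psi)$ we have $(1-a)V_{0}<(1-a/b)V_{\psi}$, that is,
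\begin{equation}\label{eqn:Slope}
\frac{\lambda b}{V_{\psi}}<\frac{1}{V_{0}},\qquad\lambda:=\frac{1-a}{b-a}\in(0,1).
\end{equation}
Let $\varphi$ be bounded and normalized, and let $u\leq\varphi$ be given by Lemma \ref{lem:Comp}. For the first pair, the definition of $\tilde{\alpha}_{\omega}(\psi)$ and (\ref{eqn:Sup}) give
$$
\int_{X}e^{-bu}d\mu\leq Ce^{-b\sup_{X}u}\leq Ce^{-bE_{\psi}(u)/V_{\psi}}.
$$
For the second pair, Corollary \ref{cor:MT} bounds $\int_{X}e^{-bu-(1-b)\psi}d\mu$ by $Ce^{-bE_{\psi}(u)/V_{\psi}}$. In both cases
\begin{equation}\label{eqn:Q}
G_{\varphi}(Q)\leq\frac{b}{V_{\psi}}|E_{0}(\varphi)|+C.
\end{equation}

In the first case $(1,0)=\lambda Q+(1-\lambda)(\alpha,0)$ lies in the open segment with endpoints $(\alpha,0)$ and $Q$. In the second case $(1,0)=\lambda Q+(1-\lambda)(\hat{\alpha},1-\hat{\alpha})$ lies, by (\ref{eqn:Cross}), in the open triangle with vertices $(\alpha,0)$, $(0,c)$ and $Q$. Hence for $\beta>1$ close to $1$ the point $(\beta,0)$ is a convex combination of the same vertices, in which the weight of $Q$ still satisfies the inequality in (\ref{eqn:Slope}). By (\ref{eqn:Vertices}), (\ref{eqn:Q}) and convexity,
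$$
\log\int_{X}e^{-\beta\varphi}d\mu\leq\frac{|E_{0}(\varphi)|}{V_{0}}+C\leq-\frac{\beta}{V_{0}}E_{0}(\varphi)+C.
$$
The inequality between the outer terms is unchanged when a constant is added to $\varphi$. It is therefore (\ref{eqn:MT}) for the model type envelope $0$, and Theorem \ref{thm:Ex} gives $0\in\MKE$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
\textbf{Step 1: the inclusion (\ref{eqn:Main}).}\newline
If $\alpha_{\omega}(\psi)>\frac{n}{n+1}$, then Corollary \ref{cor:MT} gives (\ref{eqn:MT}) for some $\beta>1$, and Theorem \ref{thm:Ex} applies.

\medskip\noindent\textbf{Step 2: part (i).}\newline
By (\ref{eqn:Vertices}), (\ref{eqn:Cross}) and convexity, $G_{\varphi}(\hat{\alpha},1-\hat{\alpha})\leq C$ for all normalized $\varphi$. Hence $\alpha_{\omega}(\psi)\geq\hat{\alpha}$. Letting $\alpha\nearrow\alpha_{0}:=\min\{1,\alpha_{\omega}(0)\}$, we obtain
$$
\alpha_{\omega}(\psi)\geq\alpha_{0}\,\frac{c-1}{c-\alpha_{0}}\qquad\text{for every }c\in(1,\lct(\psi)).
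$$
If $\alpha_{0}=1$ the right-hand side equals $1$. If $\frac{n}{n+1}<\alpha_{0}<1$, it exceeds $\frac{n}{n+1}$ exactly when $(c-1)\big(\frac{n+1}{n}\alpha_{0}-1\big)>1-\alpha_{0}$, and the hypothesis on $\lct(\psi)$ allows such a choice of $c$. In both cases Step 1 gives $\psi\in\MKE$.

\medskip\noindent\textbf{Step 3: part (ii).}\newline
Choose $a$ with $\frac{n}{(n+1)t}<a<\tilde{\alpha}_{\omega}\big(P_{\omega}[(1-t)\psi]\big)$. For a normalized $\varphi\in\PSH$ set $w:=t\varphi+(1-t)\psi$. Then $w\leq t\varphi$ and $w\leq(1-t)\psi\leq P_{\omega}[(1-t)\psi]$. Moreover $\sup_{X}w\geq\int_{X}w\,d\mu\geq-C$ by compactness. Therefore
$$
\int_{X}e^{-at\varphi}d\mu\leq\int_{X}e^{-aw}d\mu\leq Ce^{-a\sup_{X}w}\leq C.
$$
So $\alpha_{\omega}(0)\geq at>\frac{n}{n+1}$, and Step 1 gives $0\in\MKE$.

\medskip\noindent\textbf{Step 4: parts (iii)--(vi).}\newline
By Step 1 we may assume $\alpha<1$. Let $(A,B)$ be the first pair of Theorem \ref{thmB} in cases $(iii)$ and $(v)$, and the second pair in cases $(iv)$ and $(vi)$. Conditions $(iii)$ and $(iv)$ say that $r>1-A^{2}$ and $B>1+A$, whence
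$$
\Big(1-\frac{A}{B}\Big)r>\frac{1-A^{2}}{1+A}=1-A.
$$
Conditions $(v)$ and $(vi)$ give $A/B<1-(1-A/2)^{2}/r$, whence
$$
\Big(1-\frac{A}{B}\Big)r>\Big(1-\frac{A}{2}\Big)^{2}>1-A.
$$
In all four cases Theorem \ref{thmB} yields $0\in\MKE$.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}
\bibitem{Berm13} R. J. Berman, \emph{A thermodynamical formalism for Monge-Amp\`ere equations, Moser-Trudinger inequalities and K\"ahler-Einstein metrics}, Adv. Math. 248 (2013).
\bibitem{BB10} R. J. Berman, S. Boucksom, \emph{Growth of balls of holomorphic sections and energy at equilibrium}, Invent. Math. 181 (2010).
\bibitem{BBEGZ19} R. J. Berman, S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties}, J. Reine Angew. Math. 751 (2019).
\bibitem{BBGZ13} R. J. Berman, S. Boucksom, V. Guedj, A. Zeriahi, \emph{A variational approach to complex Monge-Amp\`ere equations}, Publ. Math. IH\'ES 117 (2013).
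\bibitem{Bern15} B. Berndtsson, \emph{The openness conjecture and complex Brunn-Minkowski inequalities}, in Complex Geometry and Dynamics, Abel Symp. 10, Springer (2015).
\bibitem{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010).
\bibitem{DDNL18} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Monotonicity of nonpluripolar products and complex Monge-Amp\`ere equations with prescribed singularity}, Anal. PDE 11 (2018).
\bibitem{DDNL21a} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Log-concavity of volume and complex Monge-Amp\`ere equations with prescribed singularity}, Math. Ann. 379 (2021).
\bibitem{DDNL21b} T. Darvas, E. Di Nezza, C. H. Lu, \emph{The metric geometry of singularity types}, J. Reine Angew. Math. 771 (2021).
\bibitem{DDNL23} T. Darvas, E. Di Nezza, C. H. Lu, \emph{Relative pluripotential theory on compact K\"ahler manifolds}, Pure Appl. Math. Q. 21 (2025). Numbering as in arXiv:2303.11584.
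\bibitem{DZ26} T. Darvas, K. Zhang, \emph{Demailly-Koll\'ar continuity on klt pairs, and applications to alpha and delta invariants}, arXiv:2608.23505.
\bibitem{DGL21} E. Di Nezza, V. Guedj, C. H. Lu, \emph{Finite entropy vs finite energy}, arXiv:2006.07061.
\bibitem{DTT23} E. Di Nezza, S. Trapani, A. Trusiani, \emph{Entropy for Monge-Amp\`ere measures in the prescribed singularities setting}, arXiv:2310.10152.
\bibitem{GZ15} Q. Guan, X. Zhou, \emph{A proof of Demailly's strong openness conjecture}, Ann. of Math. 182 (2015).
\bibitem{GL21} V. Guedj, C. H. Lu, \emph{Quasi-plurisubharmonic envelopes 1: Uniform estimates on K\"ahler manifolds}, arXiv:2106.04273.
\bibitem{GZ17} V. Guedj, A. Zeriahi, \emph{Degenerate complex Monge-Amp\`ere equations}, EMS Tracts in Mathematics 26 (2017).
\bibitem{LN15} C. H. Lu, V.-D. Nguyen, \emph{Degenerate complex Hessian equations on compact K\"ahler manifolds}, Indiana Univ. Math. J. 64 (2015).
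\bibitem{Tian87} G. Tian, \emph{On K\"ahler-Einstein metrics on certain K\"ahler manifolds with $C_{1}(M)>0$}, Invent. Math. 89 (1987).
\bibitem{Tru19} A. Trusiani, \emph{$L^{1}$ metric geometry of potentials with prescribed singularities on compact K\"ahler manifolds}, arXiv:1909.03897.
\bibitem{Tru} A. Trusiani, \emph{K\"ahler-Einstein metrics with prescribed singularities on Fano manifolds}, arXiv:2006.09130.
\bibitem{Tru23} A. Trusiani, \emph{A relative Yau-Tian-Donaldson conjecture and stability thresholds}, arXiv:2302.07213.
\bibitem{WN19} D. Witt Nystr\"om, \emph{Monotonicity of non-pluripolar Monge-Amp\`ere masses}, Indiana Univ. Math. J. 68 (2019).
\bibitem{Zha21} K. Zhang, \emph{A quantization proof of the uniform Yau-Tian-Donaldson conjecture}, J. Eur. Math. Soc. 26 (2024).
\end{thebibliography}
}
\end{document}
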